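\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}

\title{Discrepancies of wild quotient varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimal discrepancy of the quotient of a smooth variety by a finite group in characteristic $p>0$. For linear actions of groups with cyclic Sylow $p$-subgroups, we compute it by a finite formula, in which subgroups of order divisible by $p^2$ play no role. For arbitrary finite groups and possibly non-linear actions, we give conditions on Jordan forms under which the quotient is log canonical or log terminal, and under which the classical Reid--Tai criterion holds. For $p$-groups we obtain thresholds for log canonical, canonical and terminal singularities which are optimal for every group order.
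\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. Let $V$ be a smooth quasi-projective variety of dimension $d$, and let a finite group $G$ act on $V$ so that $\codim V^g\ge2$ for all $g\ne1$. We assume that some element of order $p$ has a fixed point. The quotient $X:=V/G$ is normal and $\mathbb Q$-factorial. By purity of the branch locus, $X_\sing$ is the image of $\bigcup_{g\neq1}V^g$. Writing $a(F)$ for the discrepancy of a prime divisor $F$ over $X$, we put
\[
\delta(X):=\inf\{a(F)\mid\text{the center of $F$ lies in }X_\sing\}.
\]
If $\delta(X)<-1$, then $\delta(X)=-\infty$ \cite[Cor.~2.31]{KM}. The conditions $\delta(X)>0$, $\ge0$, $>-1$ and $\ge-1$ define terminal, canonical, log terminal and log canonical singularities respectively.

We use two invariants of elements fixing a closed point $x\in V$. If $g$ has $p$-power order and Jordan blocks of sizes $d_1,\dots,d_l$ on $T_x^*V$, let
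\[
D_x(g):=\sum_{\lambda=1}^l\binom{d_\lambda}{2}=\sum_{j\ge1}\rank\bigl((g-1)^j|_{T_x^*V}\bigr).
\]
Let $D$ be the minimum of $D_x(g)$ over all $g$ of order $p$ and all $x\in V^g$. Next, fix an isomorphism $\be$ from $\ZZ_{(p)}/\ZZ$ to the group of roots of unity in $k$. An element $h$ is \emph{tame} if its order is prime to $p$. If its eigenvalues on $T_x^*V$ are $\be(\theta_1),\dots,\be(\theta_d)$ with $0\le\theta_i<1$, then $\age_x(h):=\sum\theta_i$. For linear actions we omit $x$.

Our starting point is the main result of Yasuda \cite{Y19}, which builds on \cite{Y14}.

\begin{thm}[Yasuda]\label{thm:old}
Let $G=\ZZ/p$ act linearly on $V=\mathbb A^d_k$, with Jordan blocks of sizes $d_1,\dots,d_l$. If $D<p-1$, then $\delta(X)=-\infty$. Otherwise
\[
\delta(X)=d-1-l-\max_{1\le s\le p-1}\Bigl\{s-\sum_{\lambda=1}^l\sum_{i=1}^{d_\lambda-1}\Bigl\lfloor\frac{is}{p}\Bigr\rfloor\Bigr\}.
\]
Moreover $\delta(X)\le D-p$, and $\delta(X)\ge 2D/p-2$ when $D\ge p$.
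\end{thm}

For a linear action of any group, Yasuda \cite{Y24} later expressed $\delta(X)$ by an integral over an infinite-dimensional space of torsors. The integral has been analyzed for special groups. Tanno and Yasuda \cite{TY} computed the integrand for $\ZZ/p^n$, and decided when $X$ is terminal, canonical or log canonical for indecomposable representations of $\ZZ/p^2$. When the Sylow $p$-subgroup is $\ZZ/p^n$, Tanno \cite{Tan} characterized log canonicity by $n$ inequalities. He showed that the strict inequalities imply log terminality, and for $G=\ZZ/p^n$ he proved the converse assuming a log resolution. Tavernier and Yasuda \cite{TavY} treated $\ZZ/p\rtimes\ZZ/m$, and permutation actions are studied in \cite{Y25}. Yamamoto \cite{Yam} showed that log canonicity cannot be tested on cyclic subgroups. Criteria for general groups and for non-linear actions are asked for in \cite[Section~3]{Y21}.

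Our first result determines $\delta(X)$ for every linear action of a group with cyclic Sylow $p$-subgroups. Such a group has a single conjugacy class of subgroups of order $p$. Let $\langle\sigma\rangle$ be one of them, and let $h$ be a tame element normalizing it, possibly $h=1$. Write $h\sigma h^{-1}=\sigma^{\kappa}$ with $\kappa=\be(\rho)\in\FF_p^\times$ and $0<\rho=\rho(h)\le1$. As a module over $\langle\sigma,h\rangle$, the space $V^*$ of linear forms is a direct sum of submodules $U_\lambda$, each of which is a Jordan block of $\sigma$. Let $d_\lambda=\dim U_\lambda$, and let $\be(\theta_\lambda)$ be the eigenvalue of $h$ on $U_\lambda/(\sigma-1)U_\lambda$. Denote by $\lceil w\rceil_\theta$ the least element of $\theta+\ZZ$ which is $\ge w$. For positive $u\in\rho+\ZZ$, put
\[
\beta(h,u):=\sum_{\lambda=1}^l\sum_{i=0}^{d_\lambda-1}\Bigl\lceil\frac{iu}{p}\Bigr\rceil_{\theta_\lambda+i\rho}-\Bigl\lceil u-\frac up\Bigr\rceil .
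\]

\begin{thm}\label{thm:cyclic}
Suppose that $G$ acts linearly on $V=\mathbb A_k^d$ and has cyclic Sylow $p$-subgroups. If $D<p-1$, then $\delta(X)=-\infty$. Otherwise
\[
\delta(X)+1=\min\Bigl\{\min_{h\ne1}\age(h),\ \min_{h,u}\beta(h,u)\Bigr\}.
\]
In the first inner minimum $h$ runs over the nontrivial tame elements. In the second, $h$ runs over the tame elements normalizing $\langle\sigma\rangle$, and $u$ over $(\rho(h)+\ZZ)\cap(0,p]$.
\end{thm}

For $G=\ZZ/p\rtimes\ZZ/m$, these numbers appear in another form in \cite{TavY}. The new point is that larger $p$-subgroups never lower the minimal discrepancy.

Our second result drops the hypothesis on the group as well as linearity.

\begin{thm}\label{thm:general}
Let $G$ and its action be arbitrary, and let $q$ be the largest order of a $p$-subgroup of $G$ having a fixed point.
\begin{enumerate}
\item If $D\ge q-1$ (resp.\ $D\ge q$), then $X$ is log canonical (resp.\ log terminal). More generally, it suffices that
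\[
\sum_{g\in P\setminus\{1\}}\frac1{D_x(g)}\le1\quad(\text{resp. }<1)
\]
for every closed point $x$ and every $p$-subgroup $P$ fixing $x$, where $1/0=\infty$.
\item If $G$ is a $p$-group and $D\ge q$, then $\delta(X)\ge 2D/q-2$. In particular $X$ is canonical, and it is terminal if $D>q$.
\item If $D\ge q^2$, then $X$ is canonical (resp.\ terminal) if and only if $\age_x(h)\ge1$ (resp.\ $>1$) for all tame $h\ne1$ and all $x\in V^h$.
\item We always have $\delta(X)+1\le d(3d-1)/2-(p-1)\log_pq$.
\end{enumerate}
\end{thm}

By (4), a wild quotient of dimension $d$ is never log canonical when $p>d(3d-1)/2+1$. For log terminal threefolds, the sharper bound $p>5$ is known \cite{CS}.

The third result extends the formula of Theorem \ref{thm:old} to a family of elementary abelian groups of any rank. It shows that the thresholds for $D$ in (1) and (2) are optimal for every $q$.

\begin{thm}\label{thm:additive}
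Let $V=\mathbb A^d_k$, and let $N$ be an endomorphism of $V^*$ with $N^p=0$ and Jordan blocks of sizes $d_1,\dots,d_l$, where $D=\sum\binom{d_\lambda}2\ge2$. Let $G\subset(k,+)$ be a subgroup of order $q>1$, with $\tau\in G$ acting as $\exp(\tau N)$. If $D<q-1$, then $\delta(X)=-\infty$. Otherwise
\[
\delta(X)=d-1-l-\max_{1\le s\le q-1}\Bigl\{s-\sum_{\lambda=1}^l\sum_{i=1}^{d_\lambda-1}\Bigl\lfloor\frac{is}{q}\Bigr\rfloor\Bigr\}\le D-q.
\]
\end{thm}

These theorems give the following criteria, none of which assumes resolution of singularities.

\begin{cor}\label{cor}
\begin{enumerate}
\item In Theorem \ref{thm:cyclic}, $X$ is log canonical exactly when $D\ge p-1$, and log terminal exactly when $D\ge p$.
\item If $G=\ZZ/p^n$ acts linearly, then $\delta(V/G)=\delta(V/\langle\sigma\rangle)$. In particular, $X$ is terminal exactly when $D>p$.
\item In Theorem \ref{thm:additive}, $X$ is log canonical, canonical or terminal exactly when $D\ge q-1$, $D\ge q$ or $D>q$ respectively.
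\end{enumerate}
\end{cor}

We do not obtain an exact criterion for all groups, but we disprove two natural candidates for one. Even for linear actions of $p$-groups, log canonicity is not determined by the Jordan forms of the elements (Remark \ref{rem:jordan}), and it cannot be tested on elementary abelian subgroups (Remark \ref{rem:elementary}).

Section \ref{sec:torsors} describes the torsors needed for Theorem \ref{thm:cyclic}, which is proved in Section \ref{sec:cyclic}. Section \ref{sec:ram} contains estimates for the ramification of a divisor, from which we deduce Theorems \ref{thm:general} and \ref{thm:additive} in Section \ref{sec:general}. The last two sections use no motivic integration, so they also give an elementary proof of Theorem \ref{thm:old}.

\section{Torsors over the punctured formal disk}\label{sec:torsors}

In this section and the next, $G$ and $V$ are as in Theorem \ref{thm:cyclic}. Let $\Delta_G$ be the moduli space of $G$-torsors over $k((t))$, and let $o$ be the trivial torsor. A connected component of a torsor is given by a Galois extension $\Lambda/k((t))$ with group $I\subset G$. We normalize its valuation by $\val(t)=1$. The $k[[t]]$-module $\Xi:=\operatorname{Hom}_{kI}(V^*,\mathcal O_\Lambda)$ is free of rank $d$. For bases $(\xi_a)$ of $\Xi$ and $(x_b)$ of $V^*$, one defines
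\[
\bv:=\val\det(\xi_a(x_b)).
\]
We use the following result, with the dimension of the motivic integral written out.

\begin{prop}[{\cite[Cor.~1.4]{Y24}}]\label{prop:mckay}
Cover $\Delta_G\setminus\{o\}$ by countably many constructible subsets $Z$ on which $\bv$ is constant. Then
\[
\delta(X)+1=\min\Bigl\{\codim X_\sing,\ \inf_Z\bigl(\bv(Z)-\dim Z\bigr)\Bigr\}.
\]
\end{prop}

There are finitely many nontrivial tame torsors, and their values of $\bv$ are the numbers $\age(h)$ for tame $h\ne1$.

For a wild torsor, $I=\langle g\rangle\rtimes\langle h\rangle$, where $g$ has order $p^n$ with $n\geq1$ and $h$ is tame of some order $m$. After conjugating and choosing the generators, we may assume that $g^{p^{n-1}}=\sigma$, and that $h$ acts on $K_0:=\Lambda^g=k((t^{1/m}))$ by $ht^c=\be(c)t^c$. Let $\kappa=\be(\rho)$ be as in the introduction. Then $h$ acts on $\langle g\rangle$ through the Teichm\"uller lift of $\kappa$. Put $\Gamma:=\rho+\ZZ$. Since $(p-1)\rho\in\ZZ$, we have $p\Gamma\subset\Gamma$.

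We recall the parametrization of these extensions due to Obus and Pries \cite[Section~5]{OP}. By Artin--Schreier--Witt theory, $\Lambda/K_0$ is given by a unique Witt vector $(f_0,\dots,f_{n-1})$, with $f_0\ne0$, whose entries are linear combinations of the $t^{-j}$ such that $mj$ is a positive integer prime to $p$. It is Galois over $k((t))$ with the prescribed action of $h$ if and only if $hf_a=\kappa^{-1}f_a$ for all $a$. This means that only exponents $j\in\Gamma\setminus p\Gamma$ occur. The positive upper ramification jumps of $\Lambda/k((t))$ are $u_a=\max\{pu_{a-1},-\val f_a\}$, where $u_{-1}=0$. Thus
\[
u_a\in\Gamma,\qquad 0<u_0\notin p\Gamma,\qquad u_a\ge pu_{a-1}.
\]
For $n=1$, every positive $u_0\in\Gamma\setminus p\Gamma$ occurs.

Let $Z\subset\Delta_G$ be the set of torsors with given $g$, $h$ and $(u_a)$. It is the image of the corresponding variety of Witt vectors under a map with finite fibers. The number of coefficients of $f_a$ is
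\[
\#\bigl((\Gamma\setminus p\Gamma)\cap(0,u_a]\bigr)=\#\bigl(\Gamma\cap(u_a/p,u_a]\bigr).
\]
Therefore
\begin{equation}\label{eq:dim}
\dim Z=\sum_{a=0}^{n-1}\Bigl\lceil u_a-\frac{u_a}p\Bigr\rceil.
\end{equation}

Let $N\in k\langle g\rangle$ be the component of $g-1$ in the $\kappa$-eigenspace for conjugation by $h$. It generates the augmentation ideal, and $hNh^{-1}=\kappa N$. Hence $N$ is homogeneous for the grading of $V^*$ by the eigenvalues of $h$, and it has a homogeneous Jordan basis
\[
N^ix_\mu\quad(0\le i<\ell_\mu),\qquad N^{\ell_\mu}x_\mu=0,\qquad hx_\mu=\be(\eta_\mu)x_\mu.
\]
For $n=1$ this is the decomposition used in the introduction. Define $s_a>0$ by
\begin{equation}\label{eq:s}
ps_a=s_{a-1}+u_a-u_{a-1},\qquad s_{-1}=0.
\end{equation}
For an integer $i=\sum_{a<n}i_ap^a$ with digits $0\le i_a<p$, put $w(i):=\sum_ai_as_a$. The next lemma combines the computations of \cite{TY} (where $h=1$) and \cite{TavY} (where $n=1$), and is proved by their method.

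\begin{lem}\label{lem:v}
On $Z$ we have $\bv=\sum_\mu\sum_{i<\ell_\mu}\lceil w(i)\rceil_{\eta_\mu+i\rho}$.
\end{lem}

\begin{proof}
Let $K_a$ be the fixed field of $g^{p^a}$. Choose $\alpha_a\in K_{a+1}$ with $g^{p^a}\alpha_a=\alpha_a+1$ and with the largest possible valuation. The integer $-mp^{a+1}\val\alpha_a$ is the ramification jump of $K_{a+1}/K_a$. It is prime to $p$, and it is the lower jump corresponding to $u_a$, namely $m\sum_{b\le a}p^b(u_b-u_{b-1})$. Hence $\val\alpha_a=-s_a$. The operator $\kappa h$ preserves the valuation and the equation for $\alpha_a$. Averaging over its powers, we may assume $h\alpha_a=\kappa^{-1}\alpha_a$.

Put $\alpha^{(i)}:=\prod_a\alpha_a^{i_a}$, so that $h\alpha^{(i)}=\be(-i\rho)\alpha^{(i)}$. The valuations $-w(i)$ are distinct modulo $\frac1m\ZZ$. So the $\alpha^{(i)}$ form a $K_0$-basis of $\Lambda$, and a linear combination of them is integral if and only if each term is. Applying the factors of $(g-1)^i=\prod_a(g^{p^a}-1)^{i_a}$ in decreasing order of $a$ gives $(g-1)^i\alpha^{(i)}=\prod_ai_a!$. Thus $N^j\alpha^{(i)}$ is a nonzero constant for $j=i$, and is zero for $j>i$.

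Evaluation at the $x_\mu$ identifies $\Xi$ with
\[
\bigoplus_\mu\{y\in\mathcal O_\Lambda\mid N^{\ell_\mu}y=0,\ hy=\be(\eta_\mu)y\}.
\]
The $\mu$-th summand has the basis $t^{c_i}\alpha^{(i)}$, $i<\ell_\mu$, where $c_i=\lceil w(i)\rceil_{\eta_\mu+i\rho}$. The matrix $(N^j(t^{c_i}\alpha^{(i)}))_{i,j}$ is triangular, with diagonal entries of valuation $c_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:cyclic}}\label{sec:cyclic}

We keep the notation of the last section and put $B:=\bv(Z)-\dim Z$. For $n=1$ we have $B=\beta(h,u_0)$. We must show that the sets $Z$ with $n\ge2$ can be discarded.

We have $\lceil w\rceil_\theta=w+\{\theta-w\}$, where the braces denote the fractional part. Call a \emph{row} the set of indices $(\mu,i)$ with given $\mu$ and $\lfloor i/p\rfloor$. Along a row, $\eta_\mu+i\rho-w(i)$ changes in steps of $\rho-u_0/p$, and
\begin{equation}\label{eq:step}
\rho-u_0/p\in\tfrac1p\ZZ\setminus\ZZ.
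\end{equation}
So the fractional parts in a row are distinct elements of a coset of $\frac1p\ZZ$. For each $\mu$, this gives
\begin{equation}\label{eq:block}
\sum_{i<\ell_\mu}\lceil w(i)\rceil_{\eta_\mu+i\rho}\ge\sum_{i<\ell_\mu}\Bigl(w(i)+\frac{i_0}p\Bigr).
\end{equation}

\begin{lem}\label{lem:crude}
If $D\ge p-1$, then $B\ge(D-p+1)s_{n-1}$.
\end{lem}

\begin{proof}
As in \cite{Tan}, consider the digit sums $S_a:=\sum_\mu\sum_{i<\ell_\mu}i_a$. Since $\sigma-1=(g-1)^{p^{n-1}}$, we have $S_{n-1}=D$. We claim that
\begin{equation}\label{eq:S}
S_a\ge(p-1)(n-a)\qquad(0\le a\le n-1).
\end{equation}
For $a=n-1$ this is the hypothesis, so let $a\le n-2$. As $\rank(\sigma-1)\ge2$, either some $\ell_\mu\ge p^{n-1}+2$, or two of the $\ell_\mu$ exceed $p^{n-1}$. In both cases
\[
S_a\ge\frac{p^{n-1}(p-1)}2\ge(p-1)(n-1),\qquad S_0\ge\frac{p^{n-1}(p-1)}2+1\ge(p-1)n.
\]
This proves the claim.

By \eqref{eq:s}, $u_a=ps_a+(p-1)\sum_{b<a}s_b\le p\sum_{b\le a}s_b$. Since $u_a-u_a/p\in\frac1p\ZZ$, formula \eqref{eq:dim} gives
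\[
\dim Z\le\frac{p-1}p\sum_a(u_a+1)\le(p-1)\sum_a(n-a)s_a+\frac{(p-1)n}p.
\]
By \eqref{eq:block}, $\bv(Z)\ge\sum_aS_as_a+S_0/p$. Subtracting and using \eqref{eq:S} proves the lemma.
\end{proof}

\begin{lem}\label{lem:reduce}
If $D\ge p-1$ and $n\ge2$, then $B\ge\min\{D-p+1,\ \beta(h,\rho)\}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:crude} we may assume $D\ge p$ and $s_{n-1}<1$. By \eqref{eq:s}, the positive integer $c:=u_{n-1}-u_{n-2}$ is then at most $p-1$. As $c\ge(p-1)u_{n-2}$, we get $u_{n-2}\le1$. But $u_1\ge p\rho>1$. Hence $n=2$ and $u_0=\rho$, so
\[
w(i)=\frac{i_0\rho}p+i_1\Bigl(\frac cp+\frac\rho{p^2}\Bigr),\qquad\dim Z\le1+c.
\]

Suppose first that $\ell_\mu\ge2p$ for some $\mu$. The Jordan blocks of $\sigma$ are obtained from the basis $(N^ix_\nu)$ by fixing $\nu$ and $i_0$. Therefore
\[
\beta(h,\rho)+1=\sum_\nu\sum_{i<\ell_\nu}\lceil w'(i)\rceil_{\eta_\nu+i\rho},\qquad\text{where }w'(i):=\frac{i_1\rho}p\le w(i).
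\]
In the sum of Lemma \ref{lem:v}, lower $w(i)$ by $c/p$ for the indices $(\mu,i)$ with $p\le i<2p$. By \eqref{eq:step}, this permutes the fractional parts in that row, so the sum drops by exactly $c$. For $p<i<2p$, the new value of $w(i)$ is still at least $w'(i)=\rho/p$. The indices $i=1$ and $i=p$ give the same class $\eta_\mu+i\rho$ modulo $\ZZ$. At these two indices the values of $w$ are now $\rho/p$ and $\rho/p^2$, while those of $w'$ are $0$ and $\rho/p$. After exchanging these two terms, the new sum dominates the sum for $w'$ term by term. Thus $\bv(Z)-c\ge\beta(h,\rho)+1$, and $B\ge\beta(h,\rho)$.

Suppose next that all $\ell_\mu<2p$. A block of size $p+r$ with $1\le r\le p-1$ contributes $r$ to $D$, and smaller blocks contribute nothing. Since $D\ge p$, there are at least two blocks of size $>p$. By \eqref{eq:block}, a block of size $p+r$ contributes to $\bv(Z)$ at least
\[
\frac{(p-1)\rho}2+\frac{rc}p+\frac1p\left(\binom p2+\binom r2\right)\ge\frac12+\frac{rc}p+\frac{r(p-1)}p.
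\]
Here we used $\binom p2+\binom r2-r(p-1)=\binom{p-r}2\ge0$. Summing over the blocks gives $\bv(Z)\ge1+D+D(c-1)/p\ge D+c$. Hence $B\ge D-1\ge D-p+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
Directly from the definition,
\begin{gather*}
\beta(h,u+p)=\beta(h,u)+D-p+1,\\
\beta(1,p-1)=D-p+1,\qquad\beta(1,1)=\codim V^\sigma-1.
\end{gather*}
If $D<p-1$, the first identity and Proposition \ref{prop:mckay} give $\delta(X)=-\infty$.

Let $D\ge p-1$. We have $\codim X_\sing=\codim V^\gamma$ for some $\gamma$ of prime order. This number is at least $\age(\gamma)$ if $\gamma$ is tame, and at least $\beta(1,1)$ otherwise. So it can be omitted from Proposition \ref{prop:mckay}. By Lemma \ref{lem:reduce}, so can the sets $Z$ with $n\ge2$. By the first identity, so can those with $n=1$ and $u_0>p$.

What remains is the asserted formula with the extra condition $u\notin p\Gamma$. If $u\in p\Gamma$ is positive, then $u>1$, $u-1\notin p\Gamma$, and $u-u/p$ is an integer equal to $\lceil(u-1)(1-1/p)\rceil$. Hence $\beta(h,u)\ge\beta(h,u-1)$, and the extra condition can be dropped.
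\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}, (1) and (2)]
By Lemma \ref{lem:crude}, all $\beta(h,u)$ are nonnegative if $D\ge p-1$ and positive if $D\ge p$. Since $\beta(1,p-1)=D-p+1$, this proves (1). For $G=\ZZ/p^n$ the only tame element is $1$, so the formulas for $G$ and $\langle\sigma\rangle$ coincide. With Theorem \ref{thm:old}, this proves (2).
\end{proof}

\section{Ramification of divisors}\label{sec:ram}

We return to an arbitrary action. Let $E$ be a prime divisor over $V$, with normalized valuation $v$ on $L:=k(V)$, valuation ring $R$, uniformizer $\varpi$ and discrepancy $a(E)$. It induces a prime divisor $F$ over $X$, and every $F$ arises in this way.

Let $I\subset G$ be the inertia group of $v$. It fixes the center of $E$ pointwise. The character $\zeta(g):=(g\varpi/\varpi\bmod\varpi)$ of $I$ has as kernel the Sylow $p$-subgroup $P$ of $I$. Put $m:=[I:P]$. The extension $L^P/k(X)$ is tame at $v$, with ramification index $m$. Let $e$ and $\fd$ be the ramification index and the exponent of the different of $L/L^P$ at $v$, and put $\fd^{\log}:=\fd-e+1$. The Hurwitz formula $a(E)=me\,a(F)+\fd+e(m-1)$ becomes
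\begin{equation}\label{eq:hurwitz}
me\,(a(F)+1)=a(E)+1-\fd^{\log}.
\end{equation}
We will bound both terms on the right using the integers
\[
i(g):=\min_{f\in R}v(gf-f),\qquad s(g):=\min_{f\in L^\times}v(gf/f-1)\ge1\qquad(g\in P\setminus\{1\}).
\]
The residue extension may be inseparable, so Hilbert's formula for the different is not available. Inequalities suffice for us. The one for $\fd$ below is known; see \cite{dS} for a refinement.

Consider the $k$-subspace
\[
W_g:=\{f\in\varpi R\mid v(gf-f)>s(g)+1\},
\]
which contains $\varpi^2R$. It is a proper subspace of $\varpi R$, because the uniformizers generate $L^\times$, while the $f$ with $v(gf/f-1)>s(g)$ form a proper subgroup. In particular $s(g)\le i(g)\le s(g)+1$. For a subgroup $H\subset G$, we write $\Tr_H:=\sum_{g\in H}g$.

\begin{lem}\label{lem:different}
We have $\fd^{\log}=\min_{y\in L^\times}\bigl(v(\Tr_Py)-v(y)\bigr)\geq 0$. Moreover
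\[
\fd\le\sum_{g\in P\setminus\{1\}}i(g),\qquad\fd^{\log}\le\sum_{g\in P\setminus\{1\}}s(g).
\]
\end{lem}

\begin{proof}
By the definition of the different, the least value of $v$ on $\Tr_P(\varpi^jR)$ is $e\lfloor(j+\fd)/e\rfloor$ \cite[III, \S3]{Se}. This is at least $j+\fd^{\log}$, with equality when $j+\fd\equiv-1\pmod e$. The first assertion follows.

A vector space over $k$ is not a finite union of proper subspaces. So there is $f\in R$ with $v(gf-f)=i(g)$ for all $g\in P\setminus\{1\}$. It generates $L/L^P$. If $\phi$ is its minimal polynomial, then the different divides $\phi'(f)=\prod_{g\ne1}(f-gf)$ \cite[III, \S6]{Se}. This bounds $\fd$.

For the last inequality we may assume $P\neq1$. Choose instead $f\in\varpi R$ outside all the $W_g$. Then $v(f)=1$, and $y:=f^{|P|-1}/\phi'(f)$ has valuation $-\sum s(g)$. By Euler's identity $\Tr_Py=1$, and the first assertion applies.
\end{proof}

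\begin{lem}\label{lem:upper}
Let $1\ne H\subset P$ be a subgroup such that $v(\Tr_Hy)\ge v(y)+c$ for all $y\in L$. Then $\delta(X)\le a(E)-c$.
\end{lem}

\begin{proof}
The center of $F$ lies in $X_\sing$, and $\fd^{\log}\ge c$ by Lemma \ref{lem:different}. If $a(F)<-1$, then $\delta(X)=-\infty$. Otherwise \eqref{eq:hurwitz} gives $a(F)+1\le a(E)+1-c$.
\end{proof}

\begin{lem}\label{lem:tame}
For $g\in P\setminus\{1\}$, we have $m\le(|P|-1)s(g)$.
\end{lem}

\begin{proof}
Let $h\in I$ have order $m$. Conjugation by $h$ permutes $P\setminus\{1\}$, so $h^r$ commutes with $g$ for some $1\le r\le|P|-1$. The eigenvectors of $h$ span $\varpi R$, so one of them, say $f$, is not in $W_g$. Then $gf/f-1$ has valuation $s(g)$ and is fixed by $h^r$. Hence $\zeta(h)^{rs(g)}=1$, and $m$ divides $rs(g)$.
\end{proof}

The next lemma is where Jordan forms enter.

\begin{lem}\label{lem:lattice}
Let $M\subset M'$ be free $R$-modules of the same finite rank, with compatible semilinear actions of $g\in P$. Suppose that $(g-1)M'\subset\varpi^cM'$ for an integer $c\ge1$. Then, with $\bar M:=M/\varpi M$,
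\[
\operatorname{length}(M'/M)\ge c\sum_{j\ge1}\rank\bigl((g-1)^j|_{\bar M}\bigr).
\]
\end{lem}

\begin{proof}
The action of $g$ on $\bar M$ is linear over the residue field. Let $\Phi^j\subset\bar M$ be the image of $M\cap\varpi^jM'$. By the theory of elementary divisors, $\operatorname{length}(M'/M)=\sum_{j\ge1}\dim\Phi^j$. For $y=\varpi^jy'\in M$ with $y'\in M'$, we have
\[
(g-1)y=g(\varpi^j)\,(g-1)y'+\Bigl(\frac{g\varpi^j}{\varpi^j}-1\Bigr)y.
\]
The second term lies in $\varpi M$, so the first lies in $M\cap\varpi^{j+c}M'$. Thus $(g-1)\Phi^j\subset\Phi^{j+c}$, and $(g-1)^j\bar M\subset\Phi^{jc}$. Since the filtration is decreasing, $\sum_{j\ge1}\dim\Phi^j\ge c\sum_{j\ge1}\dim\Phi^{jc}$, and the lemma follows.
\end{proof}

The module $\Omega_R:=\Omega_{R/k}$ has the basis $d\varpi,dz_2,\dots,dz_d$ whenever the $z_a$ lift a separating transcendence basis of the residue field. Put $\Omega_R^{\log}:=\Omega_R+R\,d\varpi/\varpi$, which is generated by the forms $df/f$ for $f\in L^\times$. The submodule $M:=\Omega_V\otimes R$ has colength $a(E)$ in $\Omega_R$ and $a(E)+1$ in $\Omega_R^{\log}$. In particular, for local coordinates $x_1,\dots,x_d$ at a closed point of the center of $E$,
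\begin{equation}\label{eq:coord}
a(E)+1\ge\sum_av(x_a).
\end{equation}
Equality holds if $v$ is monomial in these coordinates.

\begin{prop}\label{prop:key}
Let $x$ be a closed point of the center of $E$, and let $g\in P\setminus\{1\}$. Then
\[
a(E)+1\ge s(g)D_x(g).
\]
If $g$ has order $p$, then also
\[
a(E)\ge i(g)\bigl(D_x(g)-1\bigr).
\]
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:lattice} to $M=\Omega_V\otimes R$. The element $g$ acts linearly on the restriction of $\Omega_V$ to the center of $E$, and $\bar M$ is a scalar extension of the generic fiber of this bundle. By semicontinuity, the sum of ranks in the lemma is at least $D_x(g)$.

Let $s=s(g)$. We have $(g-1)R\subset\varpi^sR$. For $f\in L^\times$, write $gf/f=1+\varpi^sr$ with $r\in R$. Then
\[
(g-1)\frac{df}f=\frac{\varpi^s}{1+\varpi^sr}\Bigl(dr+sr\frac{d\varpi}\varpi\Bigr)\in\varpi^s\Omega^{\log}_R.
\]
Taking $M'=\Omega_R^{\log}$ and $c=s$ gives the first inequality.

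Let $g$ have order $p$. If $i(g)=s$, the second inequality follows from the first. So assume $i(g)=s+1$. No uniformizer is fixed by $g$, since otherwise $s$ would be attained at a unit and we would have $i(g)=s$. Hence $L/L^g$ has ramification index $p$ and trivial residue extension.

Any $\alpha\in L$ with $g\alpha=\alpha+1$ has $v(\alpha)\le-s$. Choose one with the largest valuation $-j$. Then $p\nmid j$, since otherwise subtracting an element of $L^g$ would raise the valuation. So $1,\alpha,\dots,\alpha^{p-1}$ have distinct valuations modulo $p$. Expanding in this basis shows that $g-1$ raises all valuations by at least $j$. Hence $j=s$.

Choose $z_2,\dots,z_d$ in $R^g$. We have $\varpi\,d\alpha/\alpha\equiv-j\,d\varpi$ modulo $\varpi\Omega_R$. Hence $\varpi^{i(g)}d\alpha,dz_2,\dots,dz_d$ is a basis of $\Omega_R$. Now take
\[
M':=R\,d\alpha\oplus R\,dz_2\oplus\dots\oplus R\,dz_d.
\]
This basis is $g$-invariant, so $(g-1)M'\subset\varpi^{i(g)}M'$. The colength of $M$ in $M'$ is $a(E)+i(g)$. By Lemma \ref{lem:lattice}, it is at least $i(g)D_x(g)$.
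\end{proof}

\section{Proof of Theorems \ref{thm:general} and \ref{thm:additive}}\label{sec:general}

We keep the notation of Section \ref{sec:ram}. In the lower bounds, $F$ has center in $X_\sing$ and $x$ is a closed point of the center of $E$. Then $|P|\le q$. Also $D_x(g)\ge D$ for all $g\in P\setminus\{1\}$, because $g^p-1=(g-1)^p$ gives $D_x(g)\ge D_x(g^p)$. The numbers $a(F)$ have bounded denominators, so strict inequalities for them pass to $\delta(X)$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) By \eqref{eq:hurwitz}, Lemma \ref{lem:different} and Proposition \ref{prop:key},
\[
me\,(a(F)+1)\ge(a(E)+1)\Bigl(1-\sum_{g\in P\setminus\{1\}}\frac1{D_x(g)}\Bigr).
\]
The sum is at most $(q-1)/D$, and the assertions follow.

(2) Here $m=1$, and \eqref{eq:hurwitz} reads $e\,a(F)=a(E)-\fd$. Suppose $P=1$. The center of $E$ lies in $V^g$ for some $g$ of order $p$. The Jordan blocks of $g$ have size at most $p$, so
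\[
a(F)=a(E)\ge\rank\bigl((g-1)|_{T^*_xV}\bigr)-1\ge2D/p-1.
\]
Suppose $P\ne1$. Since $i(g^p)\ge i(g)$ whenever $g^p\neq1$, the maximum of $i$ on $P\setminus\{1\}$ is attained at an element $g$ of order $p$. Lemma \ref{lem:different} and Proposition \ref{prop:key} give
\[
e\,a(F)\ge(D-1)i(g)-(q-1)i(g)=(D-q)i(g).
\]
It remains to see that $i(g)/e\ge2/q$. If $e<|P|$, then $e\le q/2$ and $i(g)\geq1$. If $e=|P|$, then $R=R^P+\varpi R$, so $i(g)=s(g)+1\ge2$.

(3) Suppose $P\ne1$, and let $s$ be the maximum of $s(g)$ on $P\setminus\{1\}$. By Lemma \ref{lem:different}, Proposition \ref{prop:key} and Lemma \ref{lem:tame},
\[
me\,(a(F)+1)\ge(D-q+1)s>q(q-1)s\ge me.
\]
So $a(F)>0$. If $I=1$, then $a(F)=a(E)\ge1$.

The rest is the classical argument. If $P=1\ne I$, let $h\in I$ satisfy $\zeta(h)=\be(1/m)$. Take regular parameters at $x$ with $hx_a=\be(\theta_a)x_a$ and $0\le\theta_a<1$. Then $v(x_a)\equiv m\theta_a\pmod m$, so \eqref{eq:hurwitz} and \eqref{eq:coord} give $a(F)+1\ge\age_x(h)$. Conversely, let $h\ne1$ be tame of order $m'$ and fix $x$, and take such parameters. Let $v$ be the normalization of the monomial valuation with weights $m'\theta_a$. Then $h\in I$ and $a(E)+1\le m'\age_x(h)$. As $m\ge m'$, \eqref{eq:hurwitz} gives $a(F)+1\le\age_x(h)$.

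(4) Let $H$ be a subgroup of order $q$ fixing a point $x$. It acts on $T_x^*V$ by unitriangular matrices. So there are regular parameters $x_0,\dots,x_{d-1}$ with $gx_a-x_a\in(x_{a+1},\dots,x_{d-1})+\mathfrak m_x^2$ for all $g\in H$. Let $v$ be the monomial valuation with $v(x_a)=d+a$. Then $a(E)+1=d(3d-1)/2$. Since $v(\mathfrak m_x^2)=2d$, we have $v(gx_a-x_a)>v(x_a)$. Hence $H\subset P$, and each $g-1$ with $g\in H$ raises valuations by at least one. A composition series of $H$ expresses $\Tr_H$ as a product of $\log_pq$ factors of the form $1+g+\dots+g^{p-1}=(g-1)^{p-1}$. Now apply Lemma \ref{lem:upper} with $c=(p-1)\log_pq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:additive}]
For an integer $s\ge1$, put
\[
c_i:=\Bigl\lceil\frac{is}q\Bigr\rceil,\qquad C:=\sum_\lambda\sum_{i<d_\lambda}c_i,\qquad\varphi(s):=C-s+\Bigl\lfloor\frac sq\Bigr\rfloor.
\]
Then $\varphi(s+q)=\varphi(s)+D-q+1$ and $\varphi(q)=\varphi(q-1)=D-q+1$. The asserted formula says that $\delta(X)+1=\min_{1\le s\le q-1}\varphi(s)$.

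Take coordinates $x_{\lambda,i}$, $0\le i<d_\lambda$, with $Nx_{\lambda,i}=x_{\lambda,i+1}$. Variables with index $i\ge d_\lambda$ are read as zero. The invariant form $\omega:=\bigwedge dx_{\lambda,i}$ generates the canonical sheaf of $X$. Suppose that a subgroup $H\subset G$ acts on an element $\alpha$, of $L$ or of an extension field, by $\tau\cdot\alpha=\alpha+\tau$. Define $y_{\lambda,i}$ by
\begin{equation}\label{eq:xy}
x_{\lambda,i}=\sum_{j=0}^{d_\lambda-1-i}\frac{\alpha^j}{j!}\,y_{\lambda,i+j}.
\end{equation}
The $y_{\lambda,i}$ and $f:=\prod_{\tau\in H}(\alpha+\tau)$ are $H$-invariant. As $f$ is a separable additive polynomial in $\alpha$, we have $d\alpha=\epsilon\,df$ with $\epsilon\in k^\times$. Differentiating \eqref{eq:xy} gives
\begin{equation}\label{eq:omega}
\omega=\bigwedge_{\lambda,i}\bigl(dy_{\lambda,i}+\epsilon\,y_{\lambda,i+1}\,df\bigr).
\end{equation}
Each nonzero term in the expansion of this product contains $df$ at most once.

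We first bound $\delta(X)$ from above. Take $H=G$ and $\alpha$ transcendental over $L$. Then $k(X)\subset k(f,y_{\lambda,i})$, a rational function field in $d+1$ variables. Let $w$ be its monomial valuation with $w(f)=-s$ and $w(y_{\lambda,i})=c_i$. An extension of $w$ to $L(\alpha)$ has $w(\alpha)=-s/q$, hence $w(x_{\lambda,i})\ge is/q$. So $w|_{k(X)}$ has center in $X_\sing$. Being a nontrivial restriction of a divisorial valuation, it equals $r\operatorname{ord}_F$ for a prime divisor $F$ and an integer $r\geq1$.

Logarithmic forms along $F$ pull back to logarithmic forms for $w$, and the latter have the basis $df/f$, $dy_{\lambda,i}/y_{\lambda,i}$. Comparing coefficients in \eqref{eq:omega} gives $r(a(F)+1)\le C-s+c_{i+1}-c_i$ whenever $i+1<\max d_\lambda$. As in Lemma \ref{lem:upper}, it follows that
\[
\delta(X)+1\le C-s+c_{i+1}-c_i.
\]
For $s=q$ this reads $\delta(X)\le D-q$, so $\delta(X)=-\infty$ if $D<q-1$. Let $1\le s\le q-1$. If $c_{i+1}=c_i$ for some such $i$, we get $\delta(X)+1\le\varphi(s)$. Otherwise $C=D$, and again $\varphi(s)=D-s\ge D-q+1\ge\delta(X)+1$.

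Now let $D\ge q-1$, so that $\varphi$ attains its minimum in $[1,q-1]$. It remains to show that every $F$ with center in $X_\sing$ has $a(F)+1\ge\varphi(s)$ for some $s\ge1$. If $P=1$, then $a(F)+1\ge d-l>\varphi(1)$.

Let $P\ne1$, put $K:=L^P$, and rescale $v$ so that $v(K^\times)=\ZZ$. As $K/k(X)$ is unramified at $v$, the number $a(F)+1$ is the order of $\omega$ as a logarithmic $d$-form of $K$. Take $H=P$. By the additive form of Hilbert's Theorem 90, there is an $\alpha\in L$ as above. Its valuation is negative, because $P$ acts trivially on the residue field. Choose $\alpha$ with the largest valuation. Since $v(f)=|P|v(\alpha)$ is an integer, $v(\alpha)=-s/q$ for an integer $s\ge1$, and $v(f)\ge-s$.

By maximality, the initial form of $\alpha$ in $\operatorname{gr}_vL$ does not lie in $\operatorname{gr}_vK$, although its $|P|$-th power does. The ring $\operatorname{gr}_vK$ is a Laurent polynomial ring over a field, hence normal. So this initial form has degree at least $p$ over its fraction field. Therefore $v(\sum_{j<p}b_j\alpha^j)=\min_jv(b_j\alpha^j)$ for $b_j\in K$. Applied to $x_{\lambda,0}\in R$, this gives $v(y_{\lambda,i})\ge c_i$. Finally $c_{i+1}-c_i\ge\lfloor s/q\rfloor$, so every term of \eqref{eq:omega} has logarithmic order at least $\varphi(s)$.
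\end{proof}

Corollary \ref{cor}(3) follows from the bound $\delta(X)\le D-q$ and Theorem \ref{thm:general}. We close with the two examples announced in the introduction.

\begin{rem}\label{rem:jordan}
Jordan forms do not determine log canonicity. Let $G=(\FF_q,+)$ with $q=p^r$ and $r\ge3$. Let $A_j$ be the plane on which $\tau$ acts by $x\mapsto x+\tau^{p^j}y$, $y\mapsto y$. Put
\[
V:=\bigoplus_{j=0}^{r-1}A_j^{\oplus p},\qquad V':=A_0^{\oplus rp}.
\]
Each element of $G$ has the same Jordan form on $V$ as on $V'$. Since $rp<q-1$, the quotient $V'/G$ is not log canonical by Theorem \ref{thm:additive}.

However, $V/G$ is canonical. Given $E$, choose for each $j$ a copy of $A_j$, with coordinates $x_j,y_j$, for which $v(y_j)$ is least. Then
\[
\Tr_G\prod_jx_j^{p-1}=\sum_{\tau\in\FF_q}\prod_j(x_j+\tau^{p^j}y_j)^{p-1}=-\prod_jy_j^{p-1}.
\]
The left side lies in $\Tr_PR$. So Lemma \ref{lem:different} and \eqref{eq:coord} give
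\[
\fd^{\log}\le(p-1)\sum_jv(y_j)\le\frac{p-1}p\,(a(E)+1).
\]
By \eqref{eq:hurwitz}, $a(F)>-1$. As the canonical divisor of $V/G$ is Cartier, $a(F)\ge0$.
\end{rem}

\begin{rem}\label{rem:elementary}
Elementary abelian subgroups do not detect log canonicity. Let $p=2$, and let $G$ be the group of order $2^9$ consisting of the substitutions
\[
x\mapsto x+\alpha y+\gamma z,\quad y\mapsto y+\alpha^8z,\quad z\mapsto z\qquad(\alpha,\gamma\in\FF_{64},\ \gamma^8+\gamma=\alpha^9).
\]
Let $V$ be the sum of nine copies of this representation. The square of $(\alpha,\gamma)$ is $(0,\alpha^9)$. So every nontrivial elementary abelian subgroup $H$ lies in $\{\alpha=0\}\cong\FF_8$. Since $D=9>|H|$, the quotient $V/H$ is terminal by Theorem \ref{thm:general}.

Let $v$ be the monomial valuation with weights $0,1,9$ on $x,y,z$ in each copy. Then $P=G$ and $a(E)+1=90$. The element $(\alpha,\gamma)$ sends a monomial $f$ to $\sum\alpha^i\gamma^jf_{ij}$, where $f_{ij}$ is homogeneous of weight $v(f)+i+9j$. For fixed $\alpha$, we have $\sum_\gamma(T-\gamma)^{-1}=(T^8+T+\alpha^9)^{-1}$. Expanding in $T^{-1}$ shows that $\sum_\gamma\gamma^j$ vanishes for $j<7$, and is otherwise a polynomial in $\alpha^9$ of degree at most $j-7$. Also $\sum_{\alpha\in\FF_{64}}\alpha^b=0$ for $0\le b<63$. Hence $\sum_G\alpha^i\gamma^j=0$ unless $i+9j\ge126$.

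Thus $\Tr_G$ raises the valuation of every polynomial by at least $126$. The same holds on $L$, since denominators can be chosen invariant. Lemma \ref{lem:upper} gives $\delta(V/G)\le89-126$, so $V/G$ is not log canonical.
\end{rem}

\end{document}
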